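\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tabularx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\probl}[1]{\textsc{#1}}
\newcommand{\Search}{\textsc{Search}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\problemdef}[3]{\par\medskip\noindent
\begin{tabularx}{0.97\textwidth}{rX}
\multicolumn{2}{l}{#1}\\ Input: & #2\\ Goal: & #3
\end{tabularx}\par\medskip}

\title{Near-Optimal Approximation of the Robust Assignment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the robust assignment problem, the edges of a bipartite graph with $2n$ vertices carry $K$
non-negative cost functions, one per scenario, and one seeks a perfect matching whose worst cost is
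as small as possible. The best known polynomial time approximation ratio has been the trivial
ratio~$K$. We give a deterministic polynomial time algorithm with ratio
$O(\log^{1+\varepsilon}n\cdot\log K)$, for every fixed $\varepsilon>0$. For polynomially many
scenarios this comes within a factor $\log^{\varepsilon+o(1)}n$ of the known hardness bound.

First, we reach this ratio for the robust shortest path problem in arbitrary digraphs, where a
polylogarithmic ratio was known only in quasi-polynomial time. Next, we extend the result to
assignments, to common bases of two matroids and to integer flows, and for paths and assignments to
the regret objective. Finally, we obtain the same ratio for the second stage of the recoverable
assignment problem under $K$ scenarios, without violating its intersection constraint.
\end{abstract}

\section{Introduction}

The \probl{Assignment Problem} (\probl{AP}) asks for a cheapest perfect matching in the complete
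bipartite graph $K_{n,n}$. The most basic model of uncertain costs is a list of scenarios
$c_1,\dots,c_K$, each of which gives a non-negative integer cost to every edge. The \probl{Min-Max
Assignment Problem} (\probl{MinMaxAP}) asks for a perfect matching $M$ that minimizes
$\max_j c_j(M)$; see Kouvelis \& Yu~\cite{KY}. The number $K\ge2$ is part of the input.

Fischer, Hartmann, Lendl \& Woeginger~\cite{FHLW} use the \probl{AP} as a test case for robust
optimization beyond matroids. In their recoverable model, a first matching $M_1$ may later be
replaced by a matching $M_2$ with $|M_1\cap M_2|\ge k$. Their hardness proof asks whether the optimum
is zero, so the full model has no finite approximation ratio unless $\mathrm P=\mathrm{NP}$, even with
one scenario. Two natural cases escape this argument.
\begin{itemize}
\item If $k=n$, no recovery takes place. Under a list of scenarios this case is \probl{MinMaxAP},
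since the first-stage costs can be added to every scenario.
\item If $M_1$ is given, only the second stage remains. When the costs of $M_2$ are still uncertain,
one has to minimize $\max_j c_j(M_2)$ subject to $|M_1\cap M_2|\ge k$. We call this problem
\probl{2S-MinMaxAP}.
\end{itemize}
This paper determines the approximability of both problems almost exactly.

\subparagraph{Known and related results.}
For the bases of one matroid, the min-max problem is well understood: Chekuri, Vondr\'ak \&
Zenklusen~\cite{CVZ10} reach ratio $O(\log K/\log\log K)$ by rounding the natural linear program.
For paths and for perfect matchings this linear program has integrality gap $K$.

Aissi, Bazgan \& Vanderpooten~\cite{ABV05} prove that \probl{MinMaxAP} is strongly NP-hard.
Minimizing the sum of all scenarios gives ratio $K$~\cite{ABV09}, and to our knowledge no ratio
$o(K)$ was known. For constant $K$, Papadimitriou \& Yannakakis~\cite{PY} give a randomized
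approximation scheme. The methods of Grandoni \& Zenklusen~\cite{GZ} and of Chekuri, Vondr\'ak \&
Zenklusen~\cite{CVZ11} for several budgets drop some edges, and hence do not produce perfect matchings.

More is known about the min-max shortest path problem, which is a special case of \probl{MinMaxAP}.
Kasperski \& Zieli\'nski rule out ratio $\log^{1-\varepsilon}K$~\cite{KZ09} and achieve ratio
$\tilde O(\sqrt n)$ in polynomial time~\cite{KZ18}. Li, Xu \& Zhang~\cite{LXZ} achieve ratio
$O(\log n\log K)$ in quasi-polynomial time, and in polynomial time on graphs of bounded treewidth.
Makarychev, Ovsiankin \& Tani~\cite{MOT} obtain quasi-polynomial algorithms for $\ell_p$-norms. A
polylogarithmic ratio in polynomial time on general digraphs remained open. On the negative side,
Carlson, Makarychev \& Mosenzon~\cite{CMM} prove hardness of approximation within
$\tilde\Omega(\log^2n)$, under a standard complexity assumption.

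The second stage problem with one scenario goes back to \c{S}eref, Ahuja \& Orlin~\cite{SAO}. Solving
it optimally is at least as hard as \probl{Exact Matching} in bipartite graphs~\cite{FHLW}; see
\cite{DEW,Du,Goel} for recent work on that problem.

\subparagraph{Our contribution.}
Fix $\varepsilon\in(0,1]$. All our algorithms are deterministic, run in polynomial time, and have
approximation ratio
\[
O(\log^{1+\varepsilon}n\cdot\log K).
\]
The degree of the polynomial is $O(1/\varepsilon)$.

Section~\ref{sec:paths} treats shortest paths and contains the main idea. As in online load
balancing~\cite{AAFPW}, every scenario has a price that grows exponentially with its load. As in the
recursive greedy algorithm of Chekuri \& P\'al~\cite{CP}, a partial path is extended by a recursive
search under the prices that it has produced. Such a recursion normally takes quasi-polynomial time.
We make it polynomial by letting earlier searches block later ones, in a way that causes no loss
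along an optimal path. The searches are grown through doubly exponential size classes, a device
borrowed from Seymour's region growing~\cite{Seymour}.

Next, Section~\ref{sec:assignment} uses the path algorithm to find augmenting paths. This gives the
ratio for \probl{MinMaxAP}, for common bases of two matroids, and for integer flows with arbitrary
capacities. It also gives the ratio for the min-max regret versions of the assignment and shortest path
problems. For $K=n^{O(1)}$ the ratio is $O(\log^{2+\varepsilon}n)$, and by~\cite{CMM} the exponent
$2$ cannot be lowered.

Finally, Section~\ref{sec:second} proves the ratio for \probl{2S-MinMaxAP}. The algorithm always
meets the constraint $|M_1\cap M_2|\ge k$. Our results concern approximation only: we do not settle
the question from~\cite{FHLW} whether the second stage with one scenario and arbitrary costs can be
solved optimally in polynomial time.

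\section{Shortest Paths}\label{sec:paths}

We start with the following problem.

\problemdef{\probl{Min-Max Path}}
{A digraph $(V,A)$ with $n$ vertices, vertices $s$ and $t$, and costs
$c_1,\dots,c_K\colon A\to\mathbb Z_{\ge0}$.}
{Find an $s$-$t$-path $P$ that minimizes $\max_j c_j(P)$.}

All problems in this paper are normalized in the same way. We try the thresholds
$T=\frac12,1,2,4,\dots$ up to a trivial upper bound on the optimum $\OPT$. For each $T$ we delete all
elements that cost more than $T$ in some scenario, divide all costs by $T$, and run the algorithm. Runs
that fail are discarded, and the best solution found is returned. For the smallest $T\ge\OPT$, either
$T<2\,\OPT$, or $T=\frac12$ and all remaining costs are zero.

Call a multiset $Z$ of elements \emph{light} if $c_j(Z)\le1$ for all $j$. By the above, we may assume
that all costs lie in $[0,1]$ and that a light solution exists. It then suffices to find a solution of
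cost $O(\log^{1+\varepsilon}n\cdot\log K)$ in every scenario.

A \emph{price vector} is a vector $\lambda\in\mathbb Q_{>0}^K$, and $\|\lambda\|=\sum_j\lambda_j$. For
a multiset $Z$ and a step size $\eta\in(0,1]$, we define the price $\langle\lambda,Z\rangle$ and the
updated price vector $\lambda^Z$ by
\[
\langle\lambda,Z\rangle=\sum_{j=1}^K\lambda_jc_j(Z),
\qquad
\lambda^Z_j=\lambda_j\prod_{e\in Z}\bigl(1+\eta\,c_j(e)\bigr).
\]
Walks are treated as multisets of arcs. Let $\one$ be the all-ones price vector. Since
$\ln(1+x)\ge x/2$ on $[0,1]$, we have for every $H\ge0$ that
\begin{equation}\label{eq:load}
\|\one^Z\|\le K\exp(6\eta H)
\quad\Longrightarrow\quad
c_j(Z)\le\frac{2}{\eta}\ln K+12H\quad\text{for all }j.
\end{equation}

The following theorem is the basis of all our results.

\begin{theorem}\label{thm:priced}
For every $n$ there is a step size $\eta=\eta(n)$ with $1/\eta=O(\log^{1+\varepsilon}n)$ such that a
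deterministic polynomial time algorithm does the following. Its input is a digraph with at most $n$
vertices (parallel arcs are allowed), rational costs $c_1,\dots,c_K$ in $[0,1]$, vertices $s$ and $t$,
a price vector $\lambda$, and a rational number $\Lambda>0$. If some light $s$-$t$-path $Q$ has
$\langle\lambda,Q\rangle\le\Lambda$, then the algorithm returns an $s$-$t$-path $P$ with
\[
\|\lambda^P\|\le\|\lambda\|+6\eta\Lambda .
\]
\end{theorem}

Taking $\lambda=\one$ and $\Lambda=K$, and applying \eqref{eq:load} with $H=1$, we get the first
approximation result.

\begin{theorem}\label{thm:path}
\probl{Min-Max Path} can be approximated within $O(\log^{1+\varepsilon}n\cdot\log K)$ in
deterministic polynomial time.
\end{theorem}

The rest of this section proves Theorem~\ref{thm:priced}. For a walk $P$ with $|P|$ arcs, define its
\emph{linear cost} and its \emph{true cost} as
\[
L_\lambda(P)=|P|+\langle\lambda,P\rangle,
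\qquad
\Phi_\lambda(P)=|P|+\frac{\|\lambda^P\|-\|\lambda\|}{\eta}.
\]
The two costs agree on a single arc. Deleting a closed subwalk does not increase $\Phi_\lambda$, so we
tacitly shorten every stored walk to a path. For a concatenation $PP'$ we have
\begin{equation}\label{eq:concat}
\Phi_\lambda(PP')=\Phi_\lambda(P)+\Phi_{\lambda^P}(P').
\end{equation}
If $Q$ is light, then $\sum_j(\lambda_j^P-\lambda_j)c_j(Q)\le\|\lambda^P\|-\|\lambda\|$, and therefore
\begin{equation}\label{eq:stable}
L_{\lambda^P}(Q)\le L_\lambda(Q)+\eta\,\Phi_\lambda(P).
\end{equation}

Inequality \eqref{eq:stable} says that one fixed prefix $P$ makes a light path only slightly more
expensive. A search that keeps one path per vertex may, however, switch to a new prefix at every vertex
of the optimal path, and then it pays the error term $n$ times. A separate recursive search for every
prefix avoids this, but is too slow. We therefore stop a search at a vertex only if an earlier search
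is ahead there by a margin $\Delta$ that pays for the switch. To ensure that such leads occur often,
large searches get a head start over small ones.

\subparagraph{Parameters.}
Logarithms are binary, and we assume $n\ge4$. Let $h=\lfloor\log n\rfloor+1$ and
$\kappa=\lceil\log(h+1)\rceil$. Let
\[
B=\max\bigl\{6\kappa,\lceil\log^{\varepsilon/2}n\rceil\bigr\},\qquad
d=\lceil\log_B(8n)\rceil,\qquad
\delta=\frac1{20\kappa^2Bd},\qquad
\eta=\frac\delta4 .
\]
As $\kappa=O(\log\log n)$ and $d=O(\log n)$, we have $1/\eta=O(\log^{1+\varepsilon}n)$. The recursion
has levels $i=0,\dots,d$. Level $i$ handles costs below $B^i$ and uses the numbers
\[
\Delta_i=\delta B^i,\qquad
R_i=\frac{B^{i-1}}{\kappa}=20\kappa d\,\Delta_i,\qquad
\rho_i=1+\frac id\le2 .
\]
For a power of two $N\le2^h$, we define the size classes
\[
N_q=\max\bigl\{1,\;N\cdot2^{\,1-2^{\kappa-q}}\bigr\}\qquad(q=0,\dots,\kappa).
\]
These are powers of two, and they satisfy
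\begin{equation}\label{eq:sizes}
1=N_0\le N_1\le\dots\le N_\kappa=N
\qquad\text{and}\qquad
N_q^2\le2N\cdot N_{q-1}\quad(q\ge1).
\end{equation}

\subparagraph{Labelings.}
Consider a price vector $\lambda$, a root vertex, and a \emph{cap} $\tau\colon V\to\mathbb Q$. A
\emph{labeling} $a$ consists of a set $X\subseteq V$ and, for every $v\in X$, a path $P_v$ from the
root to $v$ and a value $a(v)$ with
\[
\Phi_\lambda(P_v)\le a(v)<\tau(v).
\]
We put $a(v)=\infty$ for $v\notin X$. For a path $Q=(v_0,\dots,v_r)$, let $Q[l,m]$ denote the subpath
from $v_l$ to $v_m$. The labeling is \emph{$i$-closed} if the following holds for every light path
$Q=(v_0,\dots,v_r)$ with $v_0\in X$: if the numbers
\[
b_m=a(v_0)+\rho_i\,L_\lambda(Q[0,m])+(2\kappa+1)\Delta_i
\]
satisfy $b_m<\tau(v_m)$ for all $m=0,\dots,r$, then $a(v_r)\le b_r$. Note that $Q$ may start at any
labeled vertex.

\subparagraph{The algorithm.}
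A call $\Search(i,\lambda,\tau,N,a)$ is \emph{valid} if $\tau\le B^i$ everywhere, $N\le2^h$ is a power
of two, and $a$ is a labeling for $\lambda$ and $\tau$. The call works on its own copy of $a$. It also
keeps a local table $p$ of \emph{blocking values}, which are initially all $\infty$. Write
$\Delta=\Delta_i$ and $R=R_i$. The call repeatedly applies the first applicable rule below.
\begin{enumerate}
\item If $|X|\ge N$, return the restriction of $a$ to any $N$ vertices of $X$. The call is \emph{full}.
\item If $i\ge1$ and there is an arc $e=(u,v)$ with $u\in X$ such that
$z=a(u)+L_{\lambda^{P_u}}(e)$ satisfies $z+\Delta<\min\{a(v),\tau(v)\}$, then label $v$ with the value
$z$ and the path $P_ue$.
\item If $i\ge1$ and some $v\in X$ satisfies $a(v)+2\kappa\Delta<\min\{p(v),\tau(v)\}$, then
\emph{expand} $v$.
\item Return $a$. The call is \emph{finished}.
\end{enumerate}
To expand $v$, let $\lambda'=\lambda^{P_v}$. Let $a_0$ be the labeling with root $v$ that labels only
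$v$, with the empty path and value $0$. For $q=1,2,\dots$ define an offset and a cap by
\begin{equation}\label{eq:cap}
o_q=a(v)+2(\kappa-q)\Delta,\qquad
\tau_q(w)=\min\bigl\{\,\tau(w)-o_q,\;\;p(w)+\Delta-o_q,\;\;qR\,\bigr\},
\end{equation}
and compute
\[
a_q=\Search(i-1,\lambda',\tau_q,N_q,a_{q-1}).
\]
Stop as soon as one of these calls is finished, or when $q=\kappa$. With this last index $q$, do the
following.
\begin{itemize}
\item[(a)] Label every vertex $w$ that satisfies $o_q+a_q(w)<a(w)$ with the value $o_q+a_q(w)$. Its path
is $P_v$ followed by the path of $w$ in $a_q$.
\item[(b)] If the last call was finished, set $p(w)=o_q+a_q(w)$ for every vertex $w$ that is labeled
in~$a_{q-1}$.
\end{itemize}
If the last call was full, then $q=\kappa$ and $a_q$ has $N$ labels. In that case Rule~1 applies next.

We analyze the algorithm in three steps. Lemma~\ref{lem:valid} shows that it is well defined and makes
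progress, Lemma~\ref{lem:time} bounds the number of calls, and Lemma~\ref{lem:closed} shows that it
keeps up with every light path.

\begin{lemma}\label{lem:valid}
Consider a valid call at level $i$.
\begin{enumerate}
\item[(i)] All its recursive calls are valid, $a$ remains a labeling, and the values of $a$ and $p$
never increase. If $p(w)$ is finite, then $w\in X$ and $0\le p(w)<B^i$.
\item[(ii)] An expansion that ends with a finished call of index $q$ lowers $p$ by more than $\Delta$
at $N_{q-1}$ vertices. (A change from $\infty$ to a finite value counts as such a decrease.)
\item[(iii)] The call terminates after $O(N/\delta)$ rule applications.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $i$; the case $i=0$ is trivial. Rule~2 produces a correct label by
\eqref{eq:concat}.

Consider an expansion of $v$. The condition of Rule~3 gives $\tau_1(v)>0$, so $a_0$ is a labeling for
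$\lambda'$ and $\tau_1$. Moreover $\tau_1\le\tau_2\le\dots\le\tau_\kappa\le\kappa R=B^{i-1}$. Hence all
recursive calls are valid, and by induction each $a_q$ is a labeling for $\lambda'$ and $\tau_q$. By
\eqref{eq:concat}, a path stored in step~(a) has true cost at most
$a(v)+a_q(w)\le o_q+a_q(w)$, and by \eqref{eq:cap} this value is below $\tau(w)\le B^i$. So $a$ remains
a labeling.

Suppose that the last call is finished and has index $q$. By induction $a_q\le a_{q-1}$. Hence every
vertex treated in step~(b) is labeled in $a_q$, lies in $X$ after step~(a), and gets a blocking value in
$[0,B^i)$. The labeling $a_{q-1}$ has exactly $N_{q-1}$ labels. If $q=1$, its only vertex is $v$, whose
new blocking value is $o_1<p(v)-2\Delta$ by Rule~3. If $q\ge2$, then every vertex $w$ of $a_{q-1}$ has
$a_{q-1}(w)<\tau_{q-1}(w)\le p(w)+\Delta-o_{q-1}$. Its new blocking value is therefore
\[
o_q+a_q(w)\le o_{q-1}-2\Delta+a_{q-1}(w)<p(w)-\Delta .
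\]
This proves (i) and (ii).

All finite values of $a$ and $p$ lie in $[0,B^i)$, and $B^i/\Delta=1/\delta$ is an integer. So each
entry is lowered by more than $\Delta$ at most $1/\delta$ times. Every application of Rule~2 or~3,
except possibly the last one, lowers some entry in this way and leaves $|X|<N$. This proves (iii).
\end{proof}

\begin{lemma}\label{lem:time}
The recursion tree of a valid call at level $i$ with size limit $N$ has at most $(4\kappa/\delta)^iN^2$
nodes.
\end{lemma}

\begin{proof}
We use induction on $i$; the case $i=0$ is again trivial. For an expansion $x$, let $q(x)$ be the index
of its last call. Every expansion except possibly the last one ends with a finished call and leaves
$|X|<N$. Each blocking value is lowered at most $1/\delta$ times, so Lemma~\ref{lem:valid}(ii) gives
$\sum_xN_{q(x)-1}\le N/\delta$ for these expansions. By \eqref{eq:sizes}, the sum over all expansions
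satisfies
\[
\sum_xN_{q(x)}^2\le2N\cdot\frac N\delta+N^2\le\frac{3N^2}\delta .
\]
Expansion $x$ makes at most $\kappa$ calls, each with size limit at most $N_{q(x)}$. Hence the number of
nodes is at most
\[
1+\kappa\Bigl(\frac{4\kappa}\delta\Bigr)^{i-1}\frac{3N^2}\delta
\le\Bigl(\frac{4\kappa}\delta\Bigr)^{i}N^2 . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:closed}
If a valid call at level $i$ is finished, then it returns an $i$-closed labeling.
\end{lemma}

\begin{proof}
We use induction on $i$. Let $Q=(v_0,\dots,v_r)$ be a light path with $v_0\in X$ and $b_m<\tau(v_m)$
for all $m$. We have to show that $a(v_r)\le b_r$. If $i=0$, then $\tau\le1$, while every arc has
linear cost at least $1$. So $r=0$, and the claim holds.

Now let $i\ge1$, and let $a$ and $p$ denote the final tables. Write $\rho=\rho_{i-1}$ and
$L(l,m)=L_\lambda(Q[l,m])$, and put
\[
y_m=b_m-\Delta=a(v_0)+\rho_iL(0,m)+2\kappa\Delta .
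\]
Call an index $m$ \emph{good} if $p(v_m)\le y_m$. Rule~3 does not apply at the end, and
$y_m<\tau(v_m)$. Hence
\begin{equation}\label{eq:good}
a(v_m)+2\kappa\Delta\le y_m\quad\Longrightarrow\quad m\text{ is good.}
\end{equation}
In particular, the index $0$ is good. Let $l$ be the largest good index.

Consider the expansion in which $p(v_l)$ received its final value. Let $\lambda'$ be its price vector
and $q$ its last index, and write $a'=a_q$, $o=o_q$ and $\tau'=\tau_q$. Its last call was finished, so by
induction $a'$ is $(i-1)$-closed for $\lambda'$ and $\tau'$. The vertex $v_l$ was labeled in $a_{q-1}$,
and all values of $a_{q-1}$ are at most $(q-1)R$. Together with steps (a) and (b) this gives
\begin{equation}\label{eq:cert}
o+a'(v_l)=p(v_l)\le y_l,\qquad a'(v_l)\le(q-1)R,\qquad a\le o+a' .
\end{equation}

We apply the closedness of $a'$ to the light path $Q[l,r]$. The relevant numbers are
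\[
b'_m=a'(v_l)+\rho\,L_{\lambda'}(Q[l,m])+(2\kappa+1)\Delta_{i-1}\qquad(l\le m\le r).
\]
Since $B\ge6\kappa$, the last term is at most $\Delta/2$. Furthermore $\lambda'=\lambda^P$ for a path
$P$ with $\Phi_\lambda(P)<B^i$. By \eqref{eq:stable}, the middle term is therefore at most
$\rho L(l,m)+2\eta B^i=\rho L(l,m)+\Delta/2$. Thus $b'_m\le a'(v_l)+\rho L(l,m)+\Delta$, and
\eqref{eq:cert} yields
\begin{align}
o+b'_m&\le y_l+\rho L(l,m)+\Delta\le y_m+\Delta=b_m,\label{eq:follow}\\
b'_m&\le(q-1)R+\rho L(l,m)+\Delta.\label{eq:radius}
\end{align}
If $b'_m<\tau'(v_m)$ for all $m=l,\dots,r$, then $a'(v_r)\le b'_r$. By \eqref{eq:cert} and
\eqref{eq:follow} we get $a(v_r)\le b_r$, as required.

Otherwise, let $m\ge l$ be the first index with $b'_m\ge\tau'(v_m)$. We derive a contradiction for each
of the three terms that may attain the minimum in \eqref{eq:cap}.

\emph{Case 1: the cap of the current call.} Then $o+b'_m\ge\tau(v_m)>b_m$, which contradicts
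\eqref{eq:follow}.

\emph{Case 2: the blocking value.} Blocking values never increase, so $o+b'_m\ge p(v_m)+\Delta$ also
holds for the final table $p$. As $o+b'_l\le p(v_l)+\Delta/2$, we have $m>l$. By \eqref{eq:follow} we
get $p(v_m)\le y_m$. So $m$ is good, which contradicts the choice of $l$.

\emph{Case 3: the radius $qR$.} Then \eqref{eq:radius} gives
$\rho L(l,m)\ge R-\Delta=(20\kappa d-1)\Delta$. Hence $m>l$ and $L(l,m)\ge5\kappa d\Delta$. Since
$\rho_i=\rho+1/d$, it follows that
\begin{equation}\label{eq:gain}
y_m=y_l+\rho_iL(l,m)\ge y_l+\rho L(l,m)+(2\kappa+3)\Delta .
\end{equation}
By the minimality of $m$, the closedness of $a'$ applies to $Q[l,m-1]$. With \eqref{eq:cert} and
\eqref{eq:follow} it gives
\[
a(v_{m-1})\le o+b'_{m-1}\le y_l+\rho L(l,m-1)+\Delta .
\]
Let $z$ be the number that Rule~2 computes for the arc of $Q$ from $v_{m-1}$ to $v_m$. By
\eqref{eq:stable},
\[
z\le a(v_{m-1})+L(m-1,m)+\eta B^i\le y_l+\rho L(l,m)+2\Delta .
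\]
Now \eqref{eq:gain} shows that $z+\Delta\le y_m-2\kappa\Delta<\tau(v_m)$. Rule~2 does not apply at the
end, so $a(v_m)\le z+\Delta\le y_m-2\kappa\Delta$. By \eqref{eq:good} the index $m$ is good, which again
contradicts the choice of~$l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:priced}]
We multiply $\lambda$ and $\Lambda$ by a common factor so that $\Lambda=n$. Then we call
$\Search(d,\lambda,\tau,2^h,a)$, where $\tau\equiv B^d$ and $a$ labels only the root $s$, with value
$0$. Since $2^h>n$, this call cannot be full. By Lemma~\ref{lem:closed} it returns a $d$-closed
labeling.

The light path $Q$ has $L_\lambda(Q)\le2n$. Moreover $(2\kappa+1)\Delta_d\le\frac3{20}B^{d-1}<2n$,
because $B^{d-1}<8n$. So the numbers $b_m$ of $Q$ satisfy $b_m\le6n<B^d$. Therefore
$\Phi_\lambda(P_t)\le a(t)\le6n=6\Lambda$, and $P=P_t$ satisfies the claimed inequality.

By Lemma~\ref{lem:time} there are at most $4n^2(80\kappa^3Bd)^d$ calls. We have $B^d<8nB$. For large $n$
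we also have $80\kappa^3d\le\log^2n\le B^{4/\varepsilon}$. So the number of calls is at most
$4n^2(8nB)^{1+4/\varepsilon}=n^{O(1/\varepsilon)}$. Each call applies $O(n/\delta)$ rules.

It remains to bound the size of the numbers. Every price vector that occurs has the form $\lambda^Z$
with $|Z|\le dn$. All values, offsets and caps are integer combinations of the numbers $B^i$, $\Delta_i$,
$R_i$ and of linear costs of single arcs under such prices. They therefore have a common denominator of
polynomial bit length, and their absolute values are $O(B^d)$.
\end{proof}

The choice $B=6\kappa$ is also admissible. It gives ratio $O(\log n\,(\log\log n)^3\log K)$, with
$n^{O(\log\log n)}$ calls.

\section{Assignments, Matroid Intersection and Flows}\label{sec:assignment}

We now build a solution by successive augmentations, and keep one price vector throughout. If $D$
augmentations are still missing, then an optimal solution supplies $D$ light augmenting paths that
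share its cost. One of them has at most a $1/D$ fraction of its price. These fractions add up to at most
the harmonic number $H_n=O(\log n)$, and this only enters the additive term in \eqref{eq:load}.

\problemdef{\probl{Min-Max Matroid Intersection}}
{Two matroids of rank $r$ on a set $E$ of $n$ elements, given by independence oracles, and costs
$c_1,\dots,c_K\colon E\to\mathbb Z_{\ge0}$.}
{Find a common basis $Y$ that minimizes $\max_jc_j(Y)$.}

The perfect matchings of $K_{n,n}$ are the common bases of two partition matroids on $n^2$ elements.
Arborescences and colorful spanning trees are further special cases.

\begin{theorem}\label{thm:main}
\probl{Min-Max Matroid Intersection}, and in particular \probl{MinMaxAP}, can be approximated within
$O(\log^{1+\varepsilon}n\cdot\log K)$ in deterministic polynomial time.
\end{theorem}

The proof uses the \emph{exchange graph} of a common independent set $Y$. Its vertex set is
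$E\cup\{s,t\}$. For $x\in E\setminus Y$ and $y\in Y$, it has the arc $(s,x)$ if $Y+x$ is independent in
the first matroid, and the arc $(y,x)$ if $Y-y+x$ is. It has the arc $(x,t)$ if $Y+x$ is independent in
the second matroid, and the arc $(x,y)$ if $Y-y+x$ is. We need the following classical
fact~\cite[Section~41.2]{Schrijver}, applied to restrictions of the two matroids.
\begin{itemize}
\item[$(*)$] Let $Y\subseteq E'\subseteq E$. Then $E'$ contains a common independent set of size $|Y|+1$
if and only if the exchange graph has an $s$-$t$-path with all inner vertices in $E'$. In that case such
a set can be found in polynomial time.
\end{itemize}
An arc that enters an element $x\in E\setminus Y$ gets the costs of $x$. All other arcs get cost zero.

\begin{lemma}\label{lem:cheap}
Let $Y$ and $Y^*$ be common independent sets, where $Y^*$ is light and $D=|Y^*|-|Y|>0$. For every price
vector $\lambda$, the exchange graph of $Y$ has a light $s$-$t$-path $Q$ with
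$\langle\lambda,Q\rangle\le\|\lambda\|/D$.
\end{lemma}

\begin{proof}
Consider the $s$-$t$-paths with all inner vertices in $Y\cup Y^*$. No set $S\subseteq Y^*\setminus Y$
with $|S|<D$ meets all of them. Indeed, $Y^*\setminus S$ is a common independent set that is larger than
$Y$, so $(*)$ gives such a path inside $Y\cup(Y^*\setminus S)$. We apply Menger's theorem, with capacity
one on $Y^*\setminus Y$ and infinite capacity on $Y$. It yields $D$ such paths that together use each
element of $Y^*\setminus Y$ at most once. In scenario $j$ their total cost is at most $c_j(Y^*)\le1$.
Hence they are all light, and their prices sum to at most $\|\lambda\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After normalization there is a light common independent set $Y^*$ of size $r$. Let $\eta=\eta(n+2)$, and
start with $Y=\emptyset$ and $\lambda=\one$. While $D=r-|Y|>0$, apply Theorem~\ref{thm:priced} to the
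exchange graph with $\Lambda=\|\lambda\|/D$. By Lemma~\ref{lem:cheap} we obtain a path $P$ with
\[
\|\lambda^P\|\le(1+6\eta/D)\,\|\lambda\| .
\]
Replace $\lambda$ by $\lambda^P$. Using $(*)$, replace $Y$ by a common independent set of size $|Y|+1$
that consists of elements of $Y$ and inner vertices of $P$.

Let $Z$ be the multiset of all arcs on all these paths. At the end $\lambda=\one^Z$ and
$\|\lambda\|\le K\exp(6\eta H_n)$. Whenever an element joins $Y$, the current path contains an arc with
the costs of this element. So the final set satisfies $c_j(Y)\le c_j(Z)$, and \eqref{eq:load} gives
\[
c_j(Y)\le\frac2\eta\ln K+12H_n=O(\log^{1+\varepsilon}n\cdot\log K). \qedhere
\]
\end{proof}

The same argument works for flows. Here the input is a digraph with $n$ vertices and arcs in total,
integer capacities, integer supplies and demands, and $K$ non-negative cost functions. All numbers are
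written in binary.

\begin{theorem}\label{thm:flow}
The problem of finding a feasible integer flow $f$ that minimizes $\max_jc_j(f)$ can be approximated
within $O(\log^{1+\varepsilon}n\cdot\log K)$ in deterministic polynomial time.
\end{theorem}

\begin{proof}
After normalization there is a light feasible integer flow $f^*$. By linear programming we find a
feasible fractional flow $x$ with $c_j(x)\le1$ for all $j$. We start with $f=\lfloor x\rfloor$ and
$\lambda=\one$. Let $D$ be the total excess that $f$ leaves at the vertices. Initially
$D\le\sum_e(x_e-f_e)\le n$.

In the residual graph of $f$, forward arcs keep their costs and backward arcs get cost zero. We add
arcs of cost zero from a new vertex $s$ to all vertices with an excess, and from all vertices with a
deficit to a new vertex $t$. A flow decomposition of $f^*-f$ gives $D$ paths from $s$ to $t$, counted
with multiplicity, that together use each arc $e$ at most $f^*_e$ times in the forward direction. They
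are all light, and one of them has price at most $\|\lambda\|/D$.

We apply Theorem~\ref{thm:priced} with $\Lambda=\|\lambda\|/D$, send one unit along the resulting path
$P$, and replace $\lambda$ by $\lambda^P$. This lowers $D$ by one. As in the previous proof, the final
flow costs at most $1+\frac2\eta\ln K+12H_n$ in every scenario.
\end{proof}

The other classical objective under scenarios is the \emph{maximum regret} $\max_j(c_j(Y)-\OPT_j)$,
where $\OPT_j$ is the optimal value of scenario $j$ alone~\cite{KY,ABV09}.

\begin{corollary}
The min-max regret assignment problem and the min-max regret shortest path problem can be approximated
within $O(\log^{1+\varepsilon}n\cdot\log K)$ in deterministic polynomial time.
\end{corollary}

\begin{proof}
For assignments, let $\pi_j$ be an optimal integer dual solution for scenario $j$, and put
$c'_j(uv)=c_j(uv)-\pi_j(u)-\pi_j(v)$. For paths, delete the vertices that cannot be reached from $s$, let
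$\pi_j$ be the distance from $s$ in scenario $j$, and put $c'_j(u,v)=c_j(u,v)+\pi_j(u)-\pi_j(v)$. In both
cases $c'_j\ge0$, and every solution $Y$ has $c'_j(Y)=c_j(Y)-\OPT_j$. Now apply Theorem~\ref{thm:main} or
Theorem~\ref{thm:path}.
\end{proof}

The hardness bound of~\cite{CMM} carries over to \probl{MinMaxAP} by the usual reduction. Take one copy
of $V\setminus\{t\}$ and one copy of $V\setminus\{s\}$ as the two sides, turn the arcs into edges, and
join the two copies of each vertex by an edge of cost zero. All other edges get a prohibitive cost. A
perfect matching then corresponds to an $s$-$t$-path together with some disjoint cycles, and the cycles
can be dropped.

\section{The Second Stage under Scenarios}\label{sec:second}

We finally add the intersection constraint of the recoverable model. The algorithm does not use that
$M_1$ is a matching, so we allow an arbitrary edge set $F$ in its place.

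\problemdef{\probl{2S-MinMaxAP}}
{Non-negative integer costs $c_1,\dots,c_K$ on the edges of $K_{n,n}$, an edge set $F$, and an integer
$k\le n$.}
{Find a perfect matching $M$ with $|M\cap F|\ge k$ that minimizes $\max_jc_j(M)$.}

One could treat the number of edges outside $F$ as one more scenario, but then the constraint would hold
only approximately. Instead we repair a matching along alternating cycles, and record their effect on
$|M\cap F|$ in the vertices of the digraph that is searched.

\begin{theorem}\label{thm:second}
\probl{2S-MinMaxAP} can be approximated within $O(\log^{1+\varepsilon}n\cdot\log K)$ in deterministic
polynomial time. The returned matching satisfies $|M\cap F|\ge k$.
\end{theorem}

After normalization there is a light perfect matching $M^*$ with $|M^*\cap F|\ge k$. Let $M$ be a perfect
matching with \emph{shortfall} $D=k-|M\cap F|>0$. We orient the edges outside $M$ from left to right and
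let them keep their costs. We orient the edges of $M$ from right to left and give them cost zero. The
directed cycles are then exactly the $M$-alternating cycles.

The \emph{gain} $g(e)$ of an arc is $+1$ for $e\in F\setminus M$, it is $-1$ for $e\in F\cap M$, and it
is $0$ otherwise. Switching $M$ along a cycle $C$ changes $|M\cap F|$ by $g(C)$. The \emph{useful gain}
of $C$ is $\hat g(C)=\min\{D,\max\{0,g(C)\}\}$. Any cycles $C_1,\dots,C_m$ satisfy
\begin{equation}\label{eq:useful}
\sum_i\hat g(C_i)\ge\min\Bigl\{D,\sum_ig(C_i)\Bigr\},
\end{equation}
since either some cycle has useful gain $D$, or $\hat g(C_i)\ge g(C_i)$ for all $i$. We use the step size
$\eta=\eta(2n(2n+1))$.

\begin{lemma}\label{lem:cycle}
For every price vector $\lambda$, one can find in polynomial time a directed cycle $C$ with
\[
\hat g(C)\ge1\qquad\text{and}\qquad
\|\lambda^C\|\le\Bigl(1+6\eta\,\frac{\hat g(C)}D\Bigr)\|\lambda\| .
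\]
\end{lemma}

\begin{proof}
The cycles of the symmetric difference of $M$ and $M^*$ are light, their prices sum to at most
$\|\lambda\|$, and their gains sum to at least $D$. By \eqref{eq:useful}, one of them, say $C^*$,
satisfies $\hat g(C^*)\ge1$ and $\langle\lambda,C^*\rangle\le\|\lambda\|\,\hat g(C^*)/D$.

Form the digraph whose vertices are the pairs $(v,z)$, where $v$ is one of the $2n$ vertices and
$z\in\{-n,\dots,n\}$. Every arc $e=(u,v)$ gives rise to the arcs from $(u,z)$ to $(v,z+g(e))$, with the
costs of $e$. For every vertex $v$ and every $\gamma\in\{1,\dots,n\}$, apply Theorem~\ref{thm:priced}
with
\[
s=(v,0),\qquad t=(v,\gamma),\qquad\Lambda=\|\lambda\|\min\{D,\gamma\}/D .
\]
If $v$ lies on $C^*$ and $\gamma=g(C^*)$, then $C^*$ lifts to a light $s$-$t$-path of price at most
$\Lambda$. So at least one of these runs returns a path that satisfies the inequality of
Theorem~\ref{thm:priced}. Take any such run. Its path projects to a closed walk $W$ with $g(W)=\gamma$
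and
\[
\|\lambda^W\|-\|\lambda\|\le6\eta\,\|\lambda\|\min\{D,\gamma\}/D .
\]

Decompose $W$ into directed cycles $C_1,\dots,C_m$. Numbers $x_i\ge1$ satisfy
$\sum_i(x_i-1)\le\prod_ix_i-1$. Applying this in every scenario, and then using \eqref{eq:useful}, we get
\[
\sum_i\bigl(\|\lambda^{C_i}\|-\|\lambda\|\bigr)\le\|\lambda^W\|-\|\lambda\|
\le\frac{6\eta\,\|\lambda\|}D\sum_i\hat g(C_i).
\]
All terms on the left are non-negative, and $\sum_i\hat g(C_i)\ge1$. Hence one of the cycles $C_i$ has
both required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Since $M^*$ is light, the algorithm in the proof of Theorem~\ref{thm:main} finds a perfect matching $M_0$
of cost $O(\log^{1+\varepsilon}n\cdot\log K)$ in every scenario. Start with $M=M_0$ and $\lambda=\one$.
While the shortfall $D$ is positive, take a cycle $C$ from Lemma~\ref{lem:cycle}, switch $M$ along $C$,
and replace $\lambda$ by $\lambda^C$.

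Such a step either lowers the shortfall to $D-\hat g(C)>0$ or ends the process. We have
\[
\frac{\hat g(C)}D\le\frac1D+\frac1{D-1}+\dots+\frac1{D-\hat g(C)+1},
\]
so these fractions sum to at most $H_n$ over all steps. Let $Z$ be the multiset of all arcs on all the
cycles. Then $\|\one^Z\|\le K\exp(6\eta H_n)$. Every edge of the final matching $M$ that is not in $M_0$
occurs in $Z$ with its own costs. By \eqref{eq:load},
\[
c_j(M)\le c_j(M_0)+\frac2\eta\ln K+12H_n=O(\log^{1+\varepsilon}n\cdot\log K). \qedhere
\]
\end{proof}

For $k=0$ the problem is \probl{MinMaxAP}, so this ratio is also nearly optimal. We do not know whether
the factor $\log^\varepsilon n$ can be removed in polynomial time. Perfect matchings in non-bipartite
graphs also remain open. There an alternating walk need not contain an augmenting path, so
Theorem~\ref{thm:priced} does not apply directly.

\end{document}
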